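\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Clifford Entropy Threshold]{The Clifford Entropy Threshold \\ in Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 49Q20, 53A10.}

\begin{document}

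\begin{abstract}
We show that a smooth, closed self-shrinker in $\RR^{m+1}$ is either a homology sphere or has entropy greater than the density of the cone over the smallest minimal Clifford hypersurface in $\Ss^{m+1}$. The same threshold restricts the singularities of arbitrary closed hypersurfaces. In particular, a closed surface in $\RR^3$ with entropy at most $\pi/2$ develops only spherical and cylindrical singularities.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of mean curvature flow in $\RR^{m+1}$ are modeled on {\bf self-shrinkers}, the properly embedded hypersurfaces $M$ that satisfy
\[
\vec H+x^\perp/2=0 .
\]
The simplest nonplanar ones are the spheres and cylinders $\Ss^k(\sqrt{2k})\times\RR^{m-k}$, and by a conjecture of Huisken these are the only ones that occur generically. Colding and Minicozzi \cite{CM} measured the complexity of a hypersurface by its {\bf entropy}
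\[
\Ee[M]=\sup_{x,\,\tau>0}F_{x,\tau}[M],\qquad
F_{x,\tau}[M]=\frac1{(4\pi\tau)^{m/2}}\int_M e^{-|y-x|^2/4\tau}\,d\Hh^m y .
\]
For a self-shrinker, the supremum is $F[M]:=F_{0,1}[M]$. Along a flow, Huisken's monotonicity formula \cite{Hui} gives
\begin{equation}\label{huisken}
F_{x,\tau}[M_t]\le F_{x,\tau+t}[M_0],
\end{equation}
so the entropy of the initial surface bounds the entropy of every singularity model. The numbers $d_k=\Ee[\Ss^k]=\Ee[\Ss^k\times\RR^{m-k}]$ decrease from $d_1\approx1.520$ to $\sqrt2$ \cite{Stone}.

Colding, Ilmanen, Minicozzi and White \cite{CIMW} proved that closed self-shrinkers have entropy at least $d_m$. Hershkovits and White \cite{HW} improved this to $d_k$ when the $k^{\rm th}$ homology is nontrivial. In $\RR^3$, Bernstein and Wang \cite{BW} showed that every self-shrinker other than the plane, the sphere and the cylinder has entropy at least $d_1+\delta_0$, where $\delta_0>0$ comes from a compactness argument. The explicit constants in these theorems are entropies of \emph{generic} singularities, because the proofs perturb the self-shrinker and locate a sphere or a cylinder in the resulting flow. They leave open how much entropy is needed to form a singularity that is not generic.

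Our lower bound comes from minimal cones in one higher dimension. For $m\ge2$, let
\[
\vartheta_m=\min_{0<k<m}\frac{\Hh^m\big(\Ss^k(\sqrt{k/m})\times\Ss^{m-k}(\sqrt{(m-k)/m})\big)}{\Hh^m(\Ss^m)}
=\min_{0<k<m}\frac{d_k\,d_{m-k}}{d_m},
\]
and let $\vartheta_1=2$. The sequence is strictly decreasing \cite[\S2]{OAI}, and
\[
\vartheta_2=\frac\pi2\approx1.571,\qquad \vartheta_3=\frac8{3\sqrt3}\approx1.540,\qquad \vartheta_4=\frac32 .
\]
We use the Solomon--Yau theorem:
\begin{equation}\label{SY}
\parbox{0.85\linewidth}{every closed, connected minimal hypersurface of $\Ss^{m+1}$ that is not totally geodesic has volume at least $\vartheta_m\Hh^m(\Ss^m)$.}
\end{equation}
This is due to Marques and Neves \cite{MN} for $m=2$, and is proved for all $m$ in the recent preprint \cite{OAI}.

Our results are the following. Throughout, $m\ge2$.

\begin{theorem}\label{main}
If a smooth, closed self-shrinker $M\subset\RR^{m+1}$ is not a homology sphere, then $\Ee[M]>\vartheta_m$.
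\end{theorem}

\begin{theorem}\label{singularities}
Let $M\subset\RR^{m+1}$ be any smooth, closed, embedded hypersurface with $\Ee[M]\le\vartheta_m$. Then each tangent flow at the first singular time is a smooth self-shrinker $\Sigma$ of multiplicity one, and the intersection pairings
\[
H_k(\Sigma;\ZZ/p)\times H_{m-k}(\Sigma;\ZZ/p)\to\ZZ/p\qquad(0<k<m,\ p\text{ prime})
\]
all vanish.
\end{theorem}

\begin{corollary}\label{R3}
The mean curvature flow of a smooth, closed, embedded surface in $\RR^3$ with entropy at most $\pi/2$ has, at all times, only spherical and cylindrical singularities of multiplicity one. Its level set flow does not fatten.
\end{corollary}

No genericity is assumed. For $m=2$ and $m=3$, the threshold $\vartheta_m$ lies above the entropy of every cylinder; for singularities of closed surfaces, Corollary~\ref{R3} replaces the unspecified $d_1+\delta_0$ of \cite{BW} by the Willmore constant. In every dimension $\vartheta_m>d_{\lfloor m/2\rfloor}$, which is the bound that \cite{HW} gives under the hypothesis of Theorem~\ref{main}.

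The results have limits. We do not claim that $\vartheta_m$ is optimal. For large $m$ it exceeds $d_k$ only when $k$ is larger than about $m/3$. We say nothing about self-shrinking homology spheres, and we treat noncompact self-shrinkers only when they are limits of closed hypersurfaces of low entropy.

The proof uses perturbations to both sides at once. Pushing a self-shrinker inward destroys the cycles outside it, and pushing it outward destroys the cycles inside it. We replace the flows in between by a connected family of translators in $\RR^{m+2}$. A smooth family cannot change its topology, so one of the translators is singular, and its tangent cone has density at least $\vartheta_m$. The translators come from Ilmanen's elliptic regularization \cite{Ilm}, except that they need not be minimizing. Interpolation between inward and outward neck pinches was used by Chu and Sun \cite{CS} to produce genus one singularities in $\RR^3$, and homology of the spacetime complement goes back to White \cite{WTop}. Continuation arguments for minimal surfaces and self-expanders appear in \cite{WDeg,BWDeg}. A different link between entropy and spherical area was found by Bernstein \cite{Ber}.

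\section{Proof of the Entropy Bounds}\label{proofs}

Cycles and chains have coefficients in $\ZZ/p$. Brakke flows are integral, and the {\bf support} of a flow $t\mapsto\mu_t$ means its support in spacetime. Recall that for $t>0$,
\begin{equation}\label{support}
(x,t)\text{ is in the support}\iff F_{x,t-t'}[\mu_{t'}]\ge1\text{ for almost all }t'<t .
\end{equation}
The support lies in the level set flow of any closed set that contains $\spt\mu_0$, and disjoint closed sets, one of them compact, have disjoint level set flows \cite[\S10]{Ilm}. We also use the elementary estimate
\begin{equation}\label{lipschitz}
\Ee[\Phi(M)]\le L^{2m}\Ee[M]
\end{equation}
for $L$-bi-Lipschitz diffeomorphisms $\Phi$ of $\RR^{m+1}$.

\begin{definition}
A smooth, closed hypersurface $\Gamma$ {\bf kills} a cycle $\gamma\subset\RR^{m+1}\setminus\Gamma$ if $\gamma\times\{0\}$ bounds a chain in $\RR^{m+1}\times[0,\infty)$ that misses the support of every Brakke flow with $\mu_0=\Hh^m\llcorner\Gamma$.
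\end{definition}

\begin{theorem}\label{isotopy}
There is a $\delta=\delta(m)>0$ with the following property. Let $\Gamma_s=\partial\Omega_s$, $0\le s\le1$, be a smooth isotopy of boundaries of compact regions in $\RR^{m+1}$. Let $0<k<m$, and let $\gamma$ be a $k$-cycle outside every $\Omega_s$ and $\sigma$ an $(m-k)$-cycle in the interior of every $\Omega_s$, with $\lk(\gamma,\sigma)\ne0$. If $\Gamma_0$ kills $\gamma$ and $\Gamma_1$ kills $\sigma$, then
\[
\max_s\Ee[\Gamma_s]\ge\vartheta_m+\delta .
\]
\end{theorem}

We first deduce the results of the introduction. For a cycle $\gamma$ of positive dimension, the parabolic cone
\[
C_\gamma=\{(\sqrt{1-t}\,y,\,t):y\in\gamma,\ 0\le t\le1\}
\]
is a chain with boundary $\gamma\times\{0\}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Self-shrinkers are connected, so $H_j(M;\ZZ/p)\ne0$ for some prime $p$ and some $0<j<m$. Let $K^-$ and $K^+$ be the bounded and the unbounded closed regions with boundary $M$. By Mayer--Vietoris, one of them has nontrivial $j^{\rm th}$ homology. By Alexander duality, there are cycles $\gamma$ in the interior of $K^+$ and $\sigma$ in the interior of $K^-$, of dimensions between $1$ and $m-1$, with $\lk(\gamma,\sigma)\ne0$.

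Let $\Gamma_s$ be the family of parallel hypersurfaces running from distance $\eps$ inside $M$ to distance $\eps$ outside $M$. The level set flow of $K^\pm$ contains $\sqrt{1-t}\,K^\pm$ for $t<1$ and is closed in spacetime. Hence the flow of $K^+$ contains $C_\gamma$ and the flow of $K^-$ contains $C_\sigma$. Since $\Gamma_0$ is disjoint from $K^+$, it kills $\gamma$. Since $\Gamma_1$ is disjoint from $K^-$, it kills $\sigma$. Applying Theorem~\ref{isotopy} and letting $\eps\to0$, we get $\Ee[M]\ge\vartheta_m+\delta$ by \eqref{lipschitz}.
\end{proof}

For noncompact singularity models we localize the perturbation.

\begin{proposition}\label{limits}
Let $M_i$ be smooth, closed, embedded hypersurfaces with $\Ee[M_i]\le\vartheta_m$ that converge smoothly on compact sets, with multiplicity one, to a self-shrinker $\Sigma$. Suppose that every limit point $(x,t)$ with $t<1$ of the level set flows of the $M_i$ satisfies $x\in\sqrt{1-t}\,\Sigma$. Then the intersection pairings of $\Sigma$ in Theorem~\ref{singularities} vanish.
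\end{proposition}

\begin{proof}
Write $M_i=\partial\Omega_i$ with $\Omega_i$ compact. After passing to a subsequence, $\Omega_i$ converges to one of the two closed regions bounded by $\Sigma$; call it $K$. Suppose that $\alpha\cdot\beta\ne0$ for two cycles in $\Sigma$. Their push-offs to the two sides satisfy
\[
\lk(\alpha^+,\beta^-)-\lk(\alpha^-,\beta^+)=\pm\,\alpha\cdot\beta .
\]
Thus there are linked cycles $\gamma$ outside $K$ and $\sigma$ in the interior of $K$.

Let $\zeta\ge0$ be a compactly supported function on $\Sigma$ with
\[
\int_\Sigma\big(|\nabla\zeta|^2-(|A|^2+\tfrac12)\zeta^2\big)e^{-|x|^2/4}<0;
\]
a cutoff of the constant $1$ at a large radius will do. Extend $\zeta$ to a nonnegative function with compact support in a thin tubular neighborhood that misses $\gamma$ and $\sigma$. Let $\Phi_s$ be the flow of $\zeta\nabla d$, where $d$ is the signed distance to $\Sigma$, negative in $K$. By the second variation formula and \eqref{lipschitz}, we can fix $a>0$ so small that
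\[
F[\Phi_{\pm a}(\Sigma)]<F[\Sigma],\qquad
\sup_i\sup_{|s|\le a}\Ee[\Phi_s(M_i)]<\vartheta_m+\delta .
\]
By Theorem~\ref{isotopy}, we reach a contradiction once we show that, for large $i$, $\Phi_{-a}(M_i)$ kills $\gamma$ and $\Phi_a(M_i)$ kills $\sigma$. We prove the first statement. The second is proved in the same way, using the closures of the complements of $\Omega_i$ and $K$.

If the statement fails, then along a subsequence there are Brakke flows $\mu^i$ starting from $\Phi_{-a}(M_i)$ whose supports meet $C_\gamma$. For large $i$, the vectorfield $-\zeta\nabla d$ points weakly into $\Omega_i$ along $M_i$. Thus $\Phi_{-a}(M_i)\subset\Omega_i$, and $\mu^i$ is supported in the level set flow of $\Omega_i$.

A path in spacetime that starts outside $\Omega_i$ at time $0$ can enter the level set flow of $\Omega_i$ only by meeting the level set flow of $M_i$. Apply this to the paths $t\mapsto(\sqrt{1-t}\,y,t)$ with $y\notin K$. By hypothesis, it follows that every limit point $(x,t)$ with $t<1$ of the supports of the $\mu^i$ satisfies $x\in\sqrt{1-t}\,K$. Hence the points at which these supports meet $C_\gamma$ converge to the vertex $(0,1)$.

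Let $\mu$ be a subsequential limit of the $\mu^i$. By \eqref{support} and \eqref{huisken}, a tangent flow to $\mu$ at $(0,1)$ is an $F$-stationary integral varifold $V$, supported in $K$, with
\[
1\le F[V]\le F[\Phi_{-a}(\Sigma)]<F[\Sigma].
\]
The supports of any two nonzero $F$-stationary varifolds of codimension one intersect \cite[Corollary~C.4]{CCMS}. Since $V$ lies on one side of $\Sigma$, the strong maximum principle \cite{SW} then gives $\Sigma\subset\spt V$. Thus $F[V]\ge F[\Sigma]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singularities}]
A tangent flow is given by a cyclic $F$-stationary integral varifold of entropy at most $\vartheta_m<\vartheta_{m-1}$. (See Section~\ref{translators} for the term ``cyclic''.) By Lemma~\ref{cones} and Allard's theorem, it is a smooth self-shrinker $\Sigma$ of multiplicity one. By local regularity \cite{WLoc}, the rescaled flows converge smoothly on compact sets before the singular time. Now apply Proposition~\ref{limits} to the rescaled time slices that converge to $\Sigma$.
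\end{proof}

\begin{proof}[Proof of Corollary~\ref{R3}]
Consider the unit-regular, cyclic Brakke flow supported on the outer flow of the surface \cite[Appendix~B]{HWFat}. As above, all of its tangent flows are smooth and have multiplicity one. By \cite[Corollary~1.2]{BW}, the points at which a tangent flow is not a plane, a sphere or a cylinder are exactly those of density at least $d_1+\delta_0$. They form a compact set. Suppose that this set is nonempty, and let $(x,T)$ be an earliest point in it.

Before time $T$, all singularities are spherical or cylindrical. Therefore, up to that time, the support of the Brakke flow is the level set flow \cite{CHH,HWFat}, and almost every time slice is smooth \cite{CMSing}. Rescale about $(x,T)$ along smooth times $T-r_i^2$ with $r_i\to0$. Proposition~\ref{limits} applies to the resulting tangent flow $\Sigma$, so any two loops in $\Sigma$ have intersection number $0$ mod $2$. By Brendle's theorem \cite[Theorem~2]{Bre}, $\Sigma$ is a plane, a sphere or a cylinder. This contradicts the choice of $(x,T)$. Nonfattening now follows from \cite{CHH,HWFat}.
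\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotopy}]
Let $\delta$ be as in Theorem~\ref{regularity}, and suppose that $\max_s\Ee[\Gamma_s]<\vartheta_m+\delta$.

Write points of $\RR^{m+2}$ as $(x,z)$, and let $e$ be the unit vector in the $z$ direction. For each speed $c>0$, Theorem~\ref{continuum} provides a compact, connected family $\Xx_c$ of triples $(s,V,E)$ in which $s$ takes both values $0$ and $1$. Here $V$ is a possibly singular translator in $\{z>0\}$ that spans $\Gamma_s$, and $E$ is the region it encloses. The height $z=ct$ plays the role of the time $t$.

Let $C_0$ and $C_1$ be chains that show that $\Gamma_0$ kills $\gamma$ and that $\Gamma_1$ kills $\sigma$. Let $\eps_0$ be the constant in the local regularity theorem \cite{WLoc}. Fix $t_0>0$ so small that:
\begin{enumerate}[\upshape\quad(a)]
\item $F_{x,t}[\Gamma_s]\le1+\eps_0/2$ for all $x$, all $s$ and all $t\le2t_0$;
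\item $\dist(x,\Gamma_s)^2>4(m+1)t_0$ for all $x\in\gamma\cup\sigma$ and all $s$;
\item $\dist(x,\Gamma_j)^2>4(m+1)t_0$ if $(x,t)\in C_j$ and $t\le t_0$, for $j=0,1$.
\end{enumerate}
Let $Z=\{z\ge ct_0\}$, and regard $\gamma$ and $\sigma$ as cycles in $\partial Z$. By (b) and Theorem~\ref{continuum}\eqref{near-boundary}, for every triple in $\Xx_c$, the cycle $\sigma$ lies in $E$ and the cycle $\gamma$ lies in the complement $E'$ of $E\cup\spt V$. We show that the following hold when $c$ is large.

\smallskip
\emph{Step 1: Each $V$ is smooth, with multiplicity one, in $\{z>ct_0/2\}$, and is transverse to $\partial Z$.}
By Theorem~\ref{large-speed}\eqref{ratio}, the Gaussian density ratios of $V$ at points with $z\ge ct_0/2$ are less than $\vartheta_m+\delta$. Theorem~\ref{regularity} gives the smoothness.

Thus $t\mapsto V-cte$ is a smooth mean curvature flow in the spacetime region
\[
|x|<R+1,\qquad |z|<\sqrt{t_0/8},\qquad |t-t_0|<t_0/8,
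\]
where $R$ is as in Theorem~\ref{continuum}. By (a) and Theorem~\ref{large-speed}\eqref{ratio}, its Gaussian density ratios in that region are less than $1+\eps_0$. By \cite{WLoc}, the curvature of $V$ along $\partial Z$ is bounded independently of $c$. Since $|\vec H|=c\,|e^\perp|$, we get $|e^\perp|<1$ along $\partial Z$, which is the transversality.

\smallskip
\emph{Step 2: Each of the statements}
\[
\text{(A)}\quad\gamma\text{ bounds in }E'\cap Z,\qquad\qquad
\text{(B)}\quad\sigma\text{ bounds in }E\cap Z
\]
\emph{holds either for all triples in $\Xx_c$ or for none.}
Suppose that $(s_i,V_i,E_i)\to(s,V,E)$ in $\Xx_c$. By Step~1 and Allard's theorem, $V_i\to V$ smoothly in a neighborhood of $Z$. The hypersurface $\spt V\cap Z$ is compact and transverse to $\partial Z$. Hence, for large $i$, there is a diffeomorphism of $Z$, close to the identity and supported near $\spt V$, that carries $E$ to $E_i$ and $E'$ to $E_i'$. It fixes $\gamma$ and $\sigma$. Thus the truth of (A) and of (B) is locally constant on the connected set $\Xx_c$.

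\smallskip
\emph{Step 3: Statement {\upshape(A)} holds when $s=0$, and {\upshape(B)} holds when $s=1$.}
The image of $C_0$ under
\[
(x,t)\mapsto(x,\,c\max\{t,t_0\})
\]
is a chain in $Z$ with boundary $\gamma$. If $s=0$, this chain misses $\spt V$. For the points with $t\le t_0$, that follows from (c) and Theorem~\ref{continuum}\eqref{near-boundary}. For the remaining points, it follows from Theorem~\ref{large-speed}\eqref{avoid}. The chain therefore splits into a part in $E'$ and a part in $E$, and the first part has boundary $\gamma$. The same argument applies to $C_1$ and $\sigma$.

\smallskip
By Steps 2 and 3, there is a triple for which both (A) and (B) hold. Then $\gamma$ and $\sigma$ bound disjoint chains in the halfspace $Z$, so $\lk(\gamma,\sigma)=0$. This is a contradiction.
\end{proof}

\section{Translators with Boundary}\label{translators}

This section contains the three theorems about translators that were quoted in the proof of Theorem~\ref{isotopy}.

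An integral varifold is {\bf cyclic} if the associated flat chain mod $2$ has no boundary. This property passes to limits of varifolds, or of Brakke flows, with locally bounded mass and (for varifolds) first variation \cite{WCyc}. In particular it passes to tangent cones and tangent flows. We use the same letter for a varifold and for its weight measure.

\begin{definition}
A {\bf $c$-translator} is an integral $(m+1)$-varifold $V$ in an open subset of $\RR^{m+2}$ with generalized mean curvature $\vec H=-c\,e^\perp$. Equivalently, $V$ is stationary for area weighted by $e^{-cz}$.
\end{definition}

If $V$ is a $c$-translator, then $t\mapsto V-cte$ is a Brakke flow. Its localized Gaussian density ratios at a point $P$ are
\[
\Theta(V,P,\tau,r)=\int\rho\,\varphi\,dV(Y),
\]
where $X=Y-P+c\tau e$ and
\[
\rho=\frac{e^{-|X|^2/4\tau}}{(4\pi\tau)^{(m+1)/2}},\qquad
\varphi=\Big(1-\frac{|X|^2-2(m+1)\tau}{r^2}\Big)_+^3 .
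\]
Let $\Theta(V,P)$ be the density of $V$ at $P$. As long as the support of $\varphi$ stays in the domain of $V$, the localized monotonicity formula \cite[Chapter~4]{Eck} says that $\Theta(V,P,\tau,r)$ is nondecreasing in $\tau$, and that
\begin{equation}\label{monotonicity}
\Theta(V,P,\tau_1,r)-\Theta(V,P)\ge\int_0^{\tau_1}\!\!\int\frac{|(Y-P-c\tau e)^\perp|^2}{4\tau^2}\,\rho\,\varphi\,dV(Y)\,d\tau .
\end{equation}

\begin{theorem}[Continuation Theorem]\label{continuum}
Let $\Gamma_s=\partial\Omega_s$, $0\le s\le1$, be a smooth isotopy of boundaries of compact regions contained in $\BB(0,R-1)\subset\RR^{m+1}$, and let $T=R^2/m$. For each $c>0$ there is a set $\Xx_c$ of triples $(s,V,E)$ that contains triples with $s=0$ and with $s=1$, and that is compact and connected with respect to convergence of $s$ and weak convergence of $V$ and $1_E$. Each triple has the following properties.
\begin{enumerate}[\upshape\quad(1)]
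\item\label{translator} $V$ is a cyclic $c$-translator in $\{z>0\}$, supported in $\{|x|\le R,\ z\le cT\}$. The set $E$ is a union of components of $\{z>0\}\setminus\spt V$. The multiplicity of $V$ is odd almost everywhere on the reduced boundary of $E$, and even almost everywhere else.
\item\label{slab} $V(\{a<z<b\})\le(b-a+1/c)\,\Hh^m(\Gamma_s)$ for $0\le a<b$.
\item\label{near-boundary} If $\dist(x,\Gamma_s)^2>4(m+1)t>0$, then $(x,ct)\notin\spt V$, and $(x,ct)\in E$ if and only if $x\in\Omega_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $c$. We obtain the translators as limits, as $\eta\to0$, of solutions of the Allen--Cahn equation
\begin{equation}\label{AC}
\eta^2(\Delta u-c\,u_z)=W'(u),\qquad W(u)=\tfrac14(1-u^2)^2,
\end{equation}
in $Q=\BB(0,R+1)\times(0,cT+1)$. Let $q(t)=\tanh(t/\sqrt2)$, so that $q''=W'(q)$, and let $w_0=\int_{-1}^1\sqrt{2W}$. Let $d_s$ be the signed distance to $\Gamma_s$, negative in $\Omega_s$. On the bottom $\{z=0\}$ we prescribe the values $q(d_s/\eta)$, smoothly cut off so as to equal $\pm1$ where $\pm d_s\ge\sqrt\eta$. On the rest of $\partial Q$ we prescribe the value $1$.

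\smallskip
\emph{A connected set of solutions.}
Given $s$ and a continuous function $w:\overline Q\to[-1,1]$, let $u$ be the solution of
\[
\eta^2(\Delta u-c\,u_z)-2u=W'(w)-2w
\]
with the prescribed boundary values. Since $|W'(w)-2w|\le2$, the maximum principle gives $|u|\le1$. Thus $w\mapsto u$ is a compact self-map of a closed, bounded, convex subset of $C(\overline Q)$, and it depends continuously on $s$. By the Leray--Schauder continuation theorem \cite{LS,Bro}, there is a compact, connected set $\mathcal S_\eta$ of pairs $(s,u)$, with $u$ a fixed point and hence a solution of \eqref{AC}, that meets both $\{s=0\}$ and $\{s=1\}$.

\smallskip
\emph{Barriers.}
Let $d$ be a smooth function on a compact set. Suppose that $|\nabla d|=1$ and $\Delta d-c\,d_z\ge\beta>0$ on $\{|d|\le\ell\}$, for some $\ell>0$. Let
\[
v=q(d/\eta)-\beta\eta/4 .
\]
On $\{|d|\le\ell\}$ we have
\[
\eta^2(\Delta v-c\,v_z)-W'(v)\ge\beta\eta\big(q'+\tfrac14W''(q)\big)-O(\eta^2),
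\]
and $q'+\frac14W''(q)=(1-q^2)/\sqrt2+(3q^2-1)/4>\frac25$. On $\{|d|\ge\ell\}$, the left side is $\beta\eta/2+O(\eta^2)$. So for small $\eta$, the function $v$ is a strict subsolution of \eqref{AC}. Moreover $v<1$ everywhere, and $v<-1$ where $d\le-\ell$.

Now let $d$ be the signed distance to the paraboloid $z=h(x):=a-\kappa|x-x_0|^2$, positive below it, and smoothly truncated outside a thin tubular neighborhood. On the paraboloid,
\[
\Delta d-c\,d_z=\frac{c-2\kappa(m+1-\theta)}{\sqrt{1+|\nabla h|^2}},\qquad\theta=\frac{|\nabla h|^2}{1+|\nabla h|^2}\in[0,1).
\]
Thus the construction of $v$ applies to $d$ if $\kappa=c/(4(m+1))$, and to $-d$ if $\kappa=c/m$.

In either case, start with a vertical translate of $v$ that is less than $-1$ on $\overline Q$, and slide it vertically. A strict subsolution cannot touch $u$ from below at an interior point. So $v<u$ persists as long as the boundary values of $u$ equal $1$ at all points of $\partial Q$ where $v\ge-1$. The same argument applies to $-u$. We conclude that:
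\begin{enumerate}[\upshape\quad(i)]
\item $u=1-O(\eta)$ on compact subsets of $\overline Q\cap\{z>c(R^2-|x|^2)/m\}$;
\item $|u-\operatorname{sign}d_s(x_0)|=O(\eta)$ on compact subsets of
\[
\overline Q\cap\Big\{z<\frac{c\,(d_s(x_0)^2-|x-x_0|^2)}{4(m+1)}\Big\},
\]
for each $x_0\notin\Gamma_s$.
\end{enumerate}
The first estimate is uniform in $s$, and the second is uniform under small changes of $s$. On such sets, away from the top and the sides of $Q$, elliptic estimates on balls of radius $\eta$ give $|\nabla u|=O(1)$. Hence the energy density
\[
\mathfrak e=\frac\eta2|\nabla u|^2+\frac{W(u)}\eta
\]
is $O(\eta)$ there.

\smallskip
\emph{The energy estimate.}
Let $\chi(x)$ be a cutoff function that equals $1$ on $\BB(0,R+\frac14)$ and is supported in $\BB(0,R+\frac12)$. Set
\[
I(z)=\int\chi\,(\mathfrak e-\eta u_z^2)\,dx,\qquad 0\le z\le cT+\tfrac12 .
\]
Multiply \eqref{AC} by $\chi u_z/\eta$ and integrate in $x$. By (i), the term containing $\nabla\chi$ is $O(\eta)$, so
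\[
I'(z)=-c\int\chi\,\eta u_z^2\,dx+O(\eta).
\]
By the choice of boundary values, $I(0)\le w_0\Hh^m(\Gamma_s)+o(1)$. By (i), $I(cT+\frac12)=O(\eta)$. Therefore both $I(z)$ and $c\iint\chi\,\eta u_z^2$ are at most $w_0\Hh^m(\Gamma_s)+o(1)$, and
\begin{equation}\label{energy}
\frac1{w_0}\int_a^b\!\!\int\chi\,\mathfrak e\,dx\,dz\le(b-a+1/c)\,\Hh^m(\Gamma_s)+o(1).
\end{equation}

\smallskip
\emph{The limit.}
To each $(s,u)\in\mathcal S_\eta$ associate $s$, the measure $w_0^{-1}\chi\,\mathfrak e\,dx\,dz$ on $\{0\le z\le cT+\frac12\}$, and the function $u$. By \eqref{energy}, these triples lie in a fixed space that is compact and metrizable in the weak-$*$ topologies. Along a sequence $\eta\to0$, the images of the sets $\mathcal S_\eta$ converge in the Hausdorff distance. The limit is compact and connected, and it meets $\{s=0\}$ and $\{s=1\}$.

Each point of the limit set is a limit of solutions of \eqref{AC} with bounded energy. We apply the theorem of Hutchinson and Tonegawa \cite{HT}, in the version with a drift term \cite{TT}. It says that in $\{z>0\}$ the limit measure is a $c$-translator $V$, that the solutions converge to $\pm1$ locally uniformly away from $\spt V$, and that the multiplicity of $V$ has the parity stated in \eqref{translator}, where $E$ is the set on which the limit is $-1$. In particular $V$ is cyclic. Let $\Xx_c$ be the set of triples $(s,V,E)$ so obtained. The bound on $\spt V$ follows from (i), Assertion~\eqref{slab} from \eqref{energy}, and Assertion~\eqref{near-boundary} from (ii) with $x_0=x$.
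\end{proof}

For large speeds, all of these translators approximate mean curvature flow.

\begin{theorem}\label{large-speed}
Let $\Xx_c$ be as in Theorem~\ref{continuum}.
\begin{enumerate}[\upshape\quad(1)]
\item\label{ratio} Let $t_1>0$ and $\eps>0$. If $c$ is sufficiently large, then
\[
\Theta\big(V,(x,ct),\tau,\sqrt c\,\big)\le F_{x,t}[\Gamma_s]+\eps
\]
whenever $(s,V,E)\in\Xx_c$, $|x|\le R+1$, $t_1\le t\le T+1$ and $0<\tau\le t_1/2$.
\item\label{avoid} Fix $s$, and let $C\subset\RR^{m+1}\times(0,\infty)$ be a compact set that misses the support of every Brakke flow starting from $\Gamma_s$. If $c$ is sufficiently large, then $(x,ct)\notin\spt V$ whenever $(x,t)\in C$ and $(s,V,E)\in\Xx_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_i\to\infty$ and $(s_i,V_i,E_i)\in\Xx_{c_i}$, with $s_i\to s$. The Brakke flows $t\mapsto V_i-c_ite$ are defined in $\{z>-c_it\}$, and their masses are locally bounded by Theorem~\ref{continuum}\eqref{slab}. After passing to a subsequence, they converge for $t>0$ \cite[\S7]{Ilm}. A vertical translation by $h$ has the same effect on the $i^{\rm th}$ flow as a time shift by $h/c_i\to0$. Hence, as in \cite[\S8]{Ilm}, there is a Brakke flow $t\mapsto\mu_t$ in $\RR^{m+1}$ such that
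\[
V_i-c_ite\to\mu_t\times\mathcal L^1
\]
for all but countably many $t>0$. We call such times good.

We claim that $\mu_t\to\Hh^m\llcorner\Gamma_s$ as $t\to0$ through good times. By Theorem~\ref{continuum}\eqref{slab}, the total mass of $\mu_t$ is at most $\Hh^m(\Gamma_s)$. By Theorem~\ref{continuum}\eqref{translator}, a subsequence of the sets $E_i-c_ite$ converges to a set whose perimeter measure is at most $\mu_t\times\mathcal L^1$. By Theorem~\ref{continuum}\eqref{near-boundary}, that set agrees with $\Omega_s\times\RR$ outside the $\sqrt{4(m+1)t}$-neighborhood of $\Gamma_s\times\RR$. By lower semicontinuity of perimeter, every limit of $\mu_t$ as $t\to0$ is at least $\Hh^m\llcorner\Gamma_s$. The mass bound forces equality, which proves the claim. So $\mu$ is a Brakke flow starting from $\Gamma_s$.

Now suppose that $(x_i,t_i)\to(x,t)$, and let $t'\in(0,t)$ be a good time. Put $P_i=(x_i,c_it_i)$. For $\tau\le t_i-t'$ and $r=\sqrt{c_i}$, the cutoff $\varphi$ is supported in $\{z\ge c_it'-O(\sqrt{c_i})\}$, so monotonicity applies for large $i$. The number $\Theta(V_i,P_i,t_i-t',\sqrt{c_i})$ is a Gaussian integral over $V_i-c_it'e$, centered at $(x_i,0)$, and Theorem~\ref{continuum}\eqref{slab} controls its tails. Thus
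\begin{equation}\label{convergence}
\Theta(V_i,P_i,t_i-t',\sqrt{c_i})\to F_{x,t-t'}[\mu_{t'}]\le F_{x,t}[\Gamma_s],
\end{equation}
where the inequality is \eqref{huisken}.

A sequence of counterexamples to \eqref{ratio} would contradict \eqref{convergence} with $t'<t_1/2$, by monotonicity in $\tau$. In a sequence of counterexamples to \eqref{avoid}, we would have $P_i\in\spt V_i$, and therefore $\Theta(V_i,P_i)\ge1$. Then \eqref{convergence} and \eqref{support} would show that the point $(x,t)\in C$ is in the support of $\mu$.
\end{proof}

It remains to show that translators of low entropy are smooth. This is the only part of the paper that uses \eqref{SY}.

\begin{lemma}\label{cones}
Let $j\ge1$, and let $C$ be a nonzero, cyclic, stationary, integral cone of codimension one in $\RR^{j+2}$. If $C$ is not a hyperplane of multiplicity one, then its density is at least $\vartheta_j$.
\end{lemma}

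\begin{proof}
We may assume that the density is less than $2$. By dimension reduction, some iterated tangent cone has the form $C'\times\RR^{j-i}$, where $C'\subset\RR^{i+2}$ is cyclic and is singular exactly at its vertex. The density of $C'$ is at most that of $C$. If $i=0$, then $C'$ consists of an even number of rays, and so of at least four; this contradicts the density bound. If $i=1$, then the link of $C'$ is a great circle, so $C'$ is not singular. Thus $i\ge2$. The link is then a smooth, closed minimal hypersurface of $\Ss^{i+1}$, connected by Frankel's theorem, and not totally geodesic. By \eqref{SY}, the density of $C'$ is at least $\vartheta_i\ge\vartheta_j$.
\end{proof}

\begin{theorem}[Regularity Theorem]\label{regularity}
There is a $\delta=\delta(m)>0$ with the following property. Let $V$ be a cyclic $c$-translator in $\BB(P,2r)\subset\RR^{m+2}$, where $P\in\spt V$ and $cr\ge1/\delta$. If
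\[
\Theta(V,P,c^{-2},r)\le\vartheta_m+\delta,
\]
then $V$ is a smooth hypersurface of multiplicity one near $P$.
\end{theorem}

\begin{proof}
By translating and scaling, we may take $P=0$ and $c=1$. If the theorem fails, there are cyclic $1$-translators $V_i$, singular at $0$, and radii $r_i\to\infty$ such that
\[
\Theta(V_i,0,1,r_i)\le\vartheta_m+1/i .
\]
By Allard's theorem and Lemma~\ref{cones}, $\Theta(V_i,0)\ge\vartheta_m$. The masses are locally bounded, so a subsequence converges to a cyclic $1$-translator $V$ in $\RR^{m+2}$. By upper semicontinuity, $\Theta(V,0)\ge\vartheta_m$.

The left side of \eqref{monotonicity} for $V_i$, with $\tau_1=1$, tends to $0$. Hence $(Y-\tau e)^\perp=0$ for $V$-almost every $Y$ and almost every $\tau\in(0,1)$. It follows that $Y^\perp=e^\perp=0$ almost everywhere. Thus $V$ is a stationary cone of the form $C\times\RR$, where $C$ is a cyclic stationary cone in $\RR^{m+1}$. Its density equals its Gaussian ratio at $\tau=1$, which is at most $\vartheta_m$ by lower semicontinuity. So $C$ has density exactly $\vartheta_m$. Since $1<\vartheta_m<\vartheta_{m-1}$, this contradicts Lemma~\ref{cones}.
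\end{proof}

\begin{remark}
For $m=2$, including Corollary~\ref{R3}, only the case of \eqref{SY} proved in \cite{MN} is needed. In any dimension, if Theorem~\ref{regularity} is replaced by Allard's theorem, the proof of Theorem~\ref{main} shows without \eqref{SY} that $\Ee[M]$ is at least the infimum of the densities of singular, cyclic, stationary integral hypercones in $\RR^{m+2}$.
\end{remark}

\begin{thebibliography}{CCMS24}

\bibitem[Ber]{Ber} J. Bernstein, \emph{Li--Yau conformal volume and Colding--Minicozzi entropy of self-shrinkers}, Camb. J. Math.

\bibitem[BW17]{BW} J. Bernstein and L. Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. \textbf{166} (2017), 403--435.

\bibitem[BW23]{BWDeg} J. Bernstein and L. Wang, \emph{An integer degree for asymptotically conical self-expanders}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

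\bibitem[Bre16]{Bre} S. Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. (2) \textbf{183} (2016), 715--728.

\bibitem[Bro60]{Bro} F. E. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

\bibitem[CCMS24]{CCMS} O. Chodosh, K. Choi, C. Mantoulidis, and F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

\bibitem[CHH22]{CHH} K. Choi, R. Haslhofer, and O. Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. \textbf{228} (2022), 217--301.

\bibitem[CIMW13]{CIMW} T. H. Colding, T. Ilmanen, W. P. Minicozzi II, and B. White, \emph{The round sphere minimizes entropy among closed self-shrinkers}, J. Differential Geom. \textbf{95} (2013), 53--69.

\bibitem[CM12]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. (2) \textbf{175} (2012), 755--833.

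\bibitem[CM16]{CMSing} T. H. Colding and W. P. Minicozzi II, \emph{The singular set of mean curvature flow with generic singularities}, Invent. Math. \textbf{204} (2016), 443--471.

\bibitem[CS23]{CS} A. C.-P. Chu and A. Sun, \emph{Genus one singularities in mean curvature flow}, arXiv:2308.05923.

\bibitem[Eck04]{Eck} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, Boston, 2004.

\bibitem[HT00]{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem[Hui90]{Hui} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[HW19]{HW} O. Hershkovits and B. White, \emph{Sharp entropy bounds for self-shrinkers in mean curvature flow}, Geom. Topol. \textbf{23} (2019), 1611--1619.

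\bibitem[HW20]{HWFat} O. Hershkovits and B. White, \emph{Nonfattening of mean curvature flow at singularities of mean convex type}, Comm. Pure Appl. Math. \textbf{73} (2020), 558--580.

\bibitem[Ilm94]{Ilm} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.

\bibitem[LS34]{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

\bibitem[MN14]{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. (2) \textbf{179} (2014), 683--782.

\bibitem[OAI26]{OAI} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, September 2026, github.com/openai/math.

\bibitem[Sto94]{Stone} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 443--480.

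\bibitem[SW89]{SW} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{38} (1989), 683--691.

\bibitem[TT20]{TT} Y. Tonegawa and Y. Tsukamoto, \emph{A diffused interface with the advection term in a Sobolev space}, Interfaces Free Bound. \textbf{22} (2020).

\bibitem[Whi89]{WDeg} B. White, \emph{New applications of mapping degrees to minimal surface theory}, J. Differential Geom. \textbf{29} (1989), 143--162.

\bibitem[Whi95]{WTop} B. White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. \textbf{3} (1995), 317--333.

\bibitem[Whi05]{WLoc} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\bibitem[Whi09]{WCyc} B. White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.

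\end{thebibliography}

\end{document}
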